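\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,tikz}

\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the sharp threshold for triangulating cycles\\ in random 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luria and Peled proved that $p=(\gamma n)^{-1/2}$, where $\gamma=4^4/3^3$, is the sharp threshold for every $3$-cycle to bound a triangulated disk in the Linial--Meshulam complex $Y_2(n,p)$. We give a short proof of this theorem. The disk is assembled greedily from pieces so small that their overlaps are controlled by Euler's formula alone. Thus we need neither a restricted class of triangulations nor an enumeration of partial triangulations.

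The same pieces give a polynomial time certifier for simple connectivity at $p=c/\sqrt n$, for every constant $c>1/\sqrt\gamma$. This answers a question of Luria and Peled.
\end{abstract}

\section{Introduction}
The random complex $Y_2(n,p)$ of Linial and Meshulam \cite{LM} has vertex set $[n]=\{1,\dots,n\}$ and all $\binom n2$ edges, and each triple of vertices is a face with probability $p$, independently of the others. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$. A function $p=p(n)$ is a \emph{sharp threshold} for a monotone property if, for some $\varepsilon=\varepsilon(n)\to0$, the property a.a.s.\ holds in $Y_2(n,(1+\varepsilon)p)$ and a.a.s.\ fails in $Y_2(n,(1-\varepsilon)p)$.

Babson, Hoffman and Kahle \cite{BHK} showed that $Y=Y_2(n,p)$ becomes simply connected at $p=n^{-1/2+o(1)}$. For the upper bound they fix two vertices $x,y$ and walk in the graph whose edges are the pairs $uv$ with $xuv,yuv\in Y$. Each step of the walk deforms the cycle on $x,y,u$ into the cycle on $x,y,v$. This idea goes back to Brown, Erd\H{o}s and S\'os \cite{BES}. Gundert and Wagner \cite{GW} used the giant component of the same graph to show that $p=C/\sqrt n$ suffices for a large constant $C$, and Kor\'andi, Peled and Sudakov \cite{KPS} showed that any $C>1/2$ will do. Luria and Peled then reached the constant $1/\sqrt\gamma$, where $\gamma:=4^4/3^3$ is the growth rate of planar triangulations.

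\begin{theorem}[\cite{LP}]\label{thm:sc}
For every constant $c>1/\sqrt\gamma$, the complex $Y_2(n,c/\sqrt n)$ is a.a.s.\ simply connected.
\end{theorem}

A cycle is \emph{triangulated} in $Y$ if some subcomplex of $Y$ is homeomorphic to a disk and has this cycle as its boundary. Since $Y$ contains all edges, its fundamental group is generated by $3$-cycles. Theorem \ref{thm:sc} is therefore a consequence of the main theorem of \cite{LP}, which we prove with an explicit $\varepsilon$.

\begin{theorem}\label{thm:main}
The property that all $3$-cycles are triangulated in $Y=Y_2(n,p)$ has a sharp threshold at $(\gamma n)^{-1/2}$. More precisely, let $\varepsilon=(\log n)^{-1/4}$.
\begin{enumerate}
\item If $p\le(\gamma n)^{-1/2}$, then a.a.s.\ the cycle on $1,2,3$ is not triangulated in $Y$.
\item If $p\ge(1+\varepsilon)(\gamma n)^{-1/2}$, then a.a.s.\ every $3$-cycle is triangulated in $Y$.
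\end{enumerate}
\end{theorem}

The difficulty is in the upper bound. The proof in \cite{LP} applies Janson's inequality to entire disks. These are too correlated, so one passes to triangulations without a dense inner triangle and shows that many remain. One must then classify the possible intersections of two disks, count the intersections of each type, and count their completions, in each case keeping the exact growth rate $\gamma$. Benjamini, Lubetzky and Peled \cite{BLP} gave a shorter count of these partial triangulations in a weighted model, but the same steps are present there. Lubetzky and Peled \cite{LuP} also use a second moment over a restricted family, for stacked triangulations.

We return instead to the walk of \cite{BHK,GW}, and let the face $xuv$ in each step be replaced by any triangulation with $k\approx\sqrt{\log n}$ internal vertices. Above the threshold, the expected number of steps from a given vertex then exceeds every power of $\log n$. On the other hand $k^{O(k)}=n^{o(1)}$, so overlaps between steps can be counted by brute force. That copies of a small, strictly balanced structure behave almost independently is a familiar principle (see \cite{Spencer,Riordan}), and our union bound is modeled on the standard proof that $G(n,p)$ is connected. The contribution here is the observation that these simple tools already give the sharp constant. The only results we quote in the proof are Euler's formula, Tutte's formula and Janson's inequality.

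Section \ref{sec:overview} derives Theorem \ref{thm:main} from a single lemma, and Section \ref{sec:lemma} proves that lemma. Section \ref{sec:open}, which is not needed for the theorem, treats the size of the disks and the certifier.

\section{Proof overview}\label{sec:overview}
We write $[xyz]$ for the cycle on the vertices $x,y,z$, and $xyz$ for the face. A \emph{triangulation of $[xyz]$} is a simplicial complex with vertices in $[n]$ that is homeomorphic to a disk and has boundary $[xyz]$. We regard it as a set of ($2$-dimensional) faces. If it has $k$ internal vertices, then it has $2k+1$ faces. To \emph{subdivide} a face $abc$ of a triangulation is to replace it by a triangulation of $[abc]$ whose internal vertices are new. The result is again a triangulation with the same boundary.

\begin{theorem}[Tutte \cite{Tutte}]\label{thm:tutte}
The number of triangulations of $[xyz]$ with a given set of $k$ internal vertices is
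\[
t_k=\frac{6(4k+1)!}{(3k+3)!}=\Theta\left(\frac{k!\,\gamma^k}{(k+1)^{5/2}}\right).
\]
\end{theorem}

The lower bound is the first moment computation of \cite{LP}.

\begin{proof}[Proof of Theorem \ref{thm:main} -- lower bound]
If $np^2\le1/\gamma$, the expected number of triangulations of $[123]$ in $Y$ is
\[
\sum_{k\ge0}\binom{n-3}{k}t_k\,p^{2k+1}\le p\sum_{k\ge0}\frac{t_k}{k!\,\gamma^k}=O(p)=o(1).\qedhere
\]
\end{proof}

\paragraph{Lunes.}
For the upper bound we use the following pieces (see Figure \ref{fig:lunes}).

\begin{definition}
Let $x,y,u,v$ be distinct vertices. A \emph{$k$-lune from $u$ to $v$ with poles $x,y$} is a set of faces
\[
L=D\cup\{yuv\},
\]
where $D$ is a triangulation of $[xuv]$ with $k$ internal vertices, none of which is $y$.
\end{definition}

A $k$-lune has $2k+2$ faces, and $k+2$ vertices other than its poles. It determines $D$ and $\{u,v\}$, because $yuv$ is its only face containing $y$. We use two further properties.
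\begin{enumerate}
\item[(L1)] $L\cup\{xyv\}$ is a triangulation of $[xyu]$. Indeed, it arises from $\{xuv,yuv,xyv\}$ by subdividing $xuv$.
\item[(L2)] No face of $L$ contains both poles.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (x) at (-3,0); \coordinate (y) at (3,0);
\coordinate (z) at (0,4.2); \coordinate (u) at (0,2.8); \coordinate (v) at (0,1.4);
\fill[gray!20] (x)--(z)--(u)--cycle;
\fill[gray!45] (x)--(u)--(v)--cycle;
\draw (x)--(y)--(z)--cycle;
\draw (x)--(u)--(y); \draw (x)--(v)--(y); \draw (z)--(v);
\node at (-0.9,2.45) {$D'$}; \node at (-0.9,1.47) {$D$};
\foreach \a in {x,y,z,u,v}
  \node[circle,draw,fill=white,inner sep=1.5pt] at (\a) {\small $\a$};
\end{tikzpicture}
\caption{The lunes $D'\cup\{yzu\}$ and $D\cup\{yuv\}$, together with the face $xyv$, triangulate $[xyz]$. Each shaded triangle is triangulated with $k$ internal vertices of its own. Each white triangle is one face.}
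\label{fig:lunes}
\end{figure}

The next lemma says that small lunes are avoided about as rarely as if they appeared independently.

\begin{lemma}\label{lem:key}
Let $n$ be sufficiently large, $k\le\lceil\sqrt{\log n}\,\rceil$ and $p\le n^{-1/2}$. For every family $\cL$ of $k$-lunes with poles $x,y$,
\[
\Pr\big[\,Y_2(n,p)\text{ contains no member of }\cL\,\big]\le\exp\left(-\tfrac12|\cL|\,p^{2k+2}\right).
\]
\end{lemma}

\paragraph{Growing a tree of lunes.}
Starting from $z$, we attach lunes one at a time, always on unused vertices. Once many more than $1/p$ vertices have been reached, one of them will form a face with the poles.

\begin{proof}[Proof of Theorem \ref{thm:main} -- upper bound]
By monotonicity we may take $p=(1+\varepsilon)(\gamma n)^{-1/2}$, which is at most $n^{-1/2}$. Let $k=\lceil\sqrt{\log n}\,\rceil$ and $m=\lceil n^{2/3}\rceil$. It suffices to show that a fixed cycle $[xyz]$ is triangulated with probability $1-o(n^{-3})$. Below, a lune is a $k$-lune with poles $x,y$.

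We maintain a set $R$ of \emph{reached} vertices and a set $F\supset R$ of \emph{used} vertices. Initially $R=\{z\}$ and $F=\{x,y,z\}$. A lune from $u$ to $v$ is \emph{available} for $(R,F)$ if $u\in R$ and its other $k+1$ non-pole vertices lie outside $F$. As long as $|R|<m$ and $Y$ contains an available lune, take the first one in some fixed order, add its end $v$ to $R$, and add its $k+1$ new vertices to $F$.

\medskip\noindent
\emph{Step 1: if $v\in R$ and $xyv\in Y$, then $[xyz]$ is triangulated.}
We show by induction that each $v\in R$ has a triangulation $T_v$ of $[xyz]$, with vertices in $F$, such that $xyv\in T_v$ and all other faces of $T_v$ are in $Y$. Let $T_z=\{xyz\}$. When $v$ is reached by a lune $L$ from $u$, obtain $T_v$ from $T_u$ by replacing the face $xyu$ with $L\cup\{xyv\}$. By (L1) and the availability of $L$, this is a subdivision of that face.

\medskip\noindent
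\emph{Step 2: with probability $1-o(n^{-3})$, the process ends with $|R|=m$.}
Fix a possible state $(R,F)$ with $|R|=r<m$, and let $\cL$ be the family of all lunes available for it. Put $N=n-|F|$. Since $|F|=3+(k+1)(r-1)=O(kn^{2/3})$, choosing $u$, $v$ and $D$ in turn gives
\[
|\cL|=rN\binom{N-1}{k}t_k=(1-o(1))\,r\,n^{k+1}\frac{t_k}{k!}.
\]
By Theorem \ref{thm:tutte}, uniformly in the state,
\begin{equation}\label{eq:mu}
|\cL|\,p^{2k+2}=\Theta\left(r\,(\gamma np^2)^k\,k^{-5/2}\right).
\end{equation}
Here $(\gamma np^2)^k=(1+\varepsilon)^{2k}\ge e^{\varepsilon k}\ge\exp((\log n)^{1/4})$, so \eqref{eq:mu} is at least $2r\log^2n$ for large $n$. By Lemma \ref{lem:key}, $Y$ contains no member of $\cL$ with probability at most $e^{-r\log^2n}$.

A state is determined by the list of vertices added so far, so there are at most $n^{(k+1)r}$ possible states with $|R|=r$. If the process stops early, then for one of these states $Y$ contains no available lune. The probability of this is at most
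\[
\sum_{r\ge1}\left(n^{k+1}e^{-\log^2n}\right)^r=o(n^{-3}).
\]

\noindent
\emph{Step 3: closing the disk.}
By (L2), the process is independent of the faces that contain both $x$ and $y$. Given that it ends with a particular set $R$ of size $m$, the probability that $xyv\notin Y$ for all $v\in R$ is therefore $(1-p)^m=e^{-\Omega(n^{1/6})}=o(n^{-3})$. Step 1 completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:lemma}
\subsection{A proper part of a lune is sparse}
For a set of faces $S$, let $\nu(S)$ be the number of vertices other than $x,y$ that lie in a face of $S$. A whole lune satisfies $|L|=2\nu(L)-2$. The following claim is a simple relative of the Euler characteristic estimates in \cite{LP,BLP}.

\begin{claim}\label{clm:sparse}
If $L$ is a lune with poles $x,y$ and $\emptyset\ne S\subsetneq L$, then $|S|\le2\nu(S)-3$.
\end{claim}

\begin{proof}
Write $L=D\cup\{yuv\}$ and draw $D$ in the plane with $[xuv]$ as its outer boundary. Let $H$ be the plane graph formed by the boundaries of the faces in $S\cap D$, together with the cycle $[xuv]$ if $yuv\in S$. It has at least $3$ and at most $\nu(S)+1$ vertices, since $y$ is not among them.

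Every face in $S\cap D$ is a bounded region of $H$. If $yuv\in S$, then some face of $D$ is missing from $S$, and it lies in a further region of $H$ inside $[xuv]$. In either case $H$ has at least $|S|$ bounded regions. By Euler's formula, a simple plane graph with $h\ge3$ vertices has at most $2h-5$ bounded regions. Hence $|S|\le2(\nu(S)+1)-5$.
\end{proof}

\subsection{Lunes are almost independent}
Write $L\sim L'$ if $L$ and $L'$ are distinct and share a face.

\begin{theorem}[Janson's inequality {\cite[Theorem 8.1.1]{AS}}]
Let $\cL$ be a family of sets of faces. Put $\mu=\sum_{L\in\cL}p^{|L|}$ and $\Delta=\sum_{L\sim L'}p^{|L\cup L'|}$, where the second sum is over ordered pairs from $\cL$. Then $Y_2(n,p)$ contains no member of $\cL$ with probability at most $e^{-\mu+\Delta/2}$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Here $\mu=|\cL|p^{2k+2}$, so it suffices to show that $\Delta\le\mu$. Fix $L\in\cL$. If $L'\sim L$, then $S=L\cap L'$ is a nonempty proper subset of $L$, and there are fewer than $4^{k+1}$ such subsets. Given $S$, we specify $L'$ by choosing its $k+2-\nu(S)$ remaining non-pole vertices, its two ends, and its triangulation $D$. This can be done in at most $n^{k+2-\nu(S)}\binom{k+2}2t_k$ ways. Moreover, by Claim \ref{clm:sparse},
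\[
n^{k+2-\nu(S)}\,p^{|L'\setminus L|}\le n^{k+2-\nu(S)-(2k+2-|S|)/2}=n^{1-\nu(S)+|S|/2}\le n^{-1/2}.
\]
Consequently,
\[
\sum_{L':\,L'\sim L}p^{|L'\setminus L|}\le4^{k+1}\binom{k+2}2t_k\,n^{-1/2}\le e^{O(\sqrt{\log n}\,\log\log n)}\,n^{-1/2}\le1
\]
for large $n$. Multiplying by $p^{|L|}$ and summing over $L\in\cL$ gives $\Delta\le\mu$.
\end{proof}

\section{Discussion and open questions}\label{sec:open}
\begin{itemize}
\item \emph{The size of the disks.} For $p=c/\sqrt n$ with a constant $c>1/\sqrt\gamma$, the argument of \cite{LP} gives disks with $O(\log n)$ vertices. So does ours, if the tree is grown breadth first.

We may assume that $c\le1$. Put $a=(\gamma c^2)^{1/3}>1$, and consider pairs $\emptyset\ne R\subset F$ with $x,y\in F\setminus R$ and $|F|\le\min(a^k|R|,n^{3/4})$. There are at most $n^{3a^kr}$ such pairs with $|R|=r$. The estimate \eqref{eq:mu} holds for each of them, so by Lemma \ref{lem:key} each has no available lune in $Y$ with probability at most $\exp(-a^{2k}r)$. As $a^k\gg\log n$, with probability $1-o(n^{-3})$ they all have one.

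Now run the process in rounds. In each round, add lunes for as long as possible, but only from the set $R_0$ of vertices reached before that round. Unless $|R|$ reaches $m$, the round ends with $|F|>a^k|R_0|$, and hence $|R|\ge|F|/(k+3)\ge a^{k/2}|R_0|$. There are thus $O(k^{-1}\log n)$ rounds. Each $T_v$ uses at most one lune from each round, so it has $O(\log n)$ vertices.

\item \emph{Certifying simple connectivity.} A \emph{certifier} is an algorithm that accepts a $2$-complex only if it is simply connected. Luria and Peled \cite{LP} noted that their proof gives a certifier with running time $n^{O(\log n)}$, and asked whether polynomial time is possible. It is, by the argument of Gundert and Wagner \cite{GW} applied to lunes of constant size.

\begin{proposition}
For every constant $c>1/\sqrt\gamma$ there is a polynomial time certifier that a.a.s.\ accepts $Y=Y_2(n,c/\sqrt n)$.
\end{proposition}

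\begin{proof}
Acceptance will be monotone in the set of faces, so assume that $c\le1$. By Theorem \ref{thm:tutte} there is a constant $k$ with $c^{2k+2}t_k/k!\ge40$. For $x\ne y$, let $G_{xy}$ be the graph on $[n]\setminus\{x,y\}$ in which $uv$ is an edge if $Y$ contains a $k$-lune from $u$ to $v$ with poles $x,y$. Let $C_{xy}$ be the union of those components of $G_{xy}$ that contain a vertex $v$ with $xyv\in Y$. Accept if $Y$ contains all edges and $|C_{xy}|>2n/3$ for all $x\ne y$. This takes time $n^{k+O(1)}$.

By (L1) and induction along a path, $[xyw]$ is contractible for every $w\in C_{xy}$. If $Y$ is accepted, then for any $x,y,z$ the sets $C_{xy},C_{yz},C_{zx}$ have a common vertex, so $[xyz]$ is contractible. Thus $Y$ is simply connected.

If $G_{xy}$ has no component of size greater than $2n/3$, then its vertices split into two parts of size at least $n/4$ with no edge between them. For a fixed split, the family $\cL$ of lunes with one end in each part satisfies
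\[
|\cL|\,p^{2k+2}\ge(n/4)^2\binom{n-4}{k}t_k\,p^{2k+2}\ge2n
\]
for large $n$. By Lemma \ref{lem:key}, such a split exists with probability at most $2^ne^{-n}$. By (L2), a component of size greater than $2n/3$ fails to lie in $C_{xy}$ with conditional probability at most $(1-p)^{2n/3}$. A union bound over $x,y$ finishes the proof.
\end{proof}

\item \emph{Open questions.} Luria and Peled conjectured that $(\gamma n)^{-1/2}$ is also the sharp threshold for simple connectivity. Our argument only constructs disks, and gives no lower bound for that problem. We have also not tried to optimize $\varepsilon$ in Theorem \ref{thm:main}. How far above $(\gamma n)^{-1/2}$ must $p$ be for all $3$-cycles to be triangulated?
\end{itemize}

\end{document}
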